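# Lie Superalgebras for the Dyons of the $\mathbb Z_5$ and $\mathbb Z_6$ CHL Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quarter-BPS dyons of the $\mathbb Z_N$ CHL model are counted by $1/\Delta^2$, where for $N\le4$ the Siegel form $\Delta$ is the denominator of a Borcherds-Kac-Moody superalgebra. Whether an algebra exists for $N=5,6$ has been an open problem. We construct one in both cases. It is a contragredient Lie superalgebra whose Cartan subalgebra has signature $(2,2)$, and in which twice the space-like Weyl vector lifts to an isotropic odd simple root. We prove a denominator identity that combines a Kac-Wakimoto polar term with a Borcherds correction, and show that it specializes to $\Delta$. The Weyl group is the full group of wall-crossings, and S-duality transformations lift to automorphisms. No Borcherds-Kac-Moody superalgebra on the Lorentzian charge lattice has this denominator.

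## 1. Introduction

In four-dimensional string vacua with $\mathcal N=4$ supersymmetry, the index of quarter-BPS dyons can be computed exactly throughout the moduli space. For the heterotic string on $T^6$ and its $\mathbb Z_N$ CHL orbifolds with $N\le 8$, it is a Fourier coefficient of $1/\Delta^2$, where $\Delta^2$ is a Siegel modular form with a product expansion [1, 2]. The poles of $1/\Delta^2$ account for the jumps at the walls of marginal stability [3].

For $N=1$, the form $\Delta$ is the denominator of a Borcherds-Kac-Moody (BKM) superalgebra [4] whose Weyl group governs wall-crossing [5]. Cheng and Dabholkar [6] extended this to $N=2,3$, and Govindarajan and Gopala Krishna [7] to $N=4$. For $N>4$ the would-be Weyl vector is space-like, and it was concluded in [6] that no such interpretation seems possible.

The cases $N=5,6$ have since been studied in detail. Gopala Krishna [8] described their walls and proposed a BKM superalgebra for $N=5$. Govindarajan and Samanta [9] gave sum and product formulas for $\Delta$. They noted that the Weyl vector has inner product $-1$ with one family of walls and $+1$ with another, and argued for a new kind of algebra. Govindarajan and Shabbir [10] exhibited at $N=5$ a space-like fermionic root that does not fit Borcherds' axioms, and asked for a proof or disproof of the existence of the algebras. To our knowledge this question has remained open.

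We answer it by lifting the fermionic root to a null vector in a space with one more time direction. The odd reflection in this null root then exchanges the two families of walls, and both become roots of integrable $\mathfrak{sl}_2$ subalgebras.

Several of our tools are borrowed. Reading imaginary simple roots off a Fourier expansion is the automorphic correction of Borcherds and Gritsenko-Nikulin [4]. Polar terms appear in the finite and affine denominator identities of Kac and Wakimoto [11], and our use of the Casimir operator is in the spirit of Gorelik's proof [12]. Extensions by an odd null node attached with a single sign are standard [13]. Here the node is attached with both signs, so Borcherds' denominator theorem does not apply and a new identity has to be proved.

We state the results in §2. In §3 we analyze the walls, and in §4 we write $\Delta$ as a sum over the Weyl group. In §5 we construct the algebra, prove its denominator identity and relate it to the dyon spectrum. We close with a discussion in §6. The computations with Jacobi forms are in the appendix.

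## 2. Summary of Results

We use the conventions of [6]. The T-duality invariants of a dyon form a vector in the Lorentzian lattice $L=\mathbb Z^3$, with
$$
\gamma=(n,\ell,m)=\begin{pmatrix}2n/N&\ell\\ \ell&2m\end{pmatrix},\qquad
(\gamma,\gamma')=2\ell\ell'-\tfrac4N(nm'+n'm).
$$
We write $\gamma^2=(\gamma,\gamma)$, so time-like vectors have negative norm. The future cone has $n,m>0$. With $e^{-\gamma}$ standing for $e^{-\pi i(\gamma,\Omega)}$, the product formula of [2] is
$$
\Delta=e^{-\varrho}\prod_{\gamma>0}(1-e^{-\gamma})^{c(\gamma)},\qquad \delta:=2\varrho=(1,1,1).\tag{2.1}
$$
Here $\gamma>0$ means $n,m\ge0$, with $\ell<0$ if $n=m=0$. The exponent $c(\gamma)$ is the coefficient of $q^{nm/N}y^\ell$ in
$$
\chi^{(n,m)}=\frac1{2N}\sum_{s\bmod N}e^{-2\pi i sm/N}Z_{n,s}(\tau,z),\tag{2.2}
$$
where $Z_{n,s}$ is the elliptic genus of K3 twisted by $g^n$ and twined by $g^s$, and $g$ generates the orbifold group.

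The walls of marginal stability are the planes orthogonal to the vectors in
$$
\mathcal R=\{\alpha\in L:\ \alpha^2=2,\ N\mid n,\ N\mid m\}.
$$
Their reflections generate the group $W$ of wall-crossings. We also put $\mathcal O=\{\zeta\in L:\zeta^2=\delta^2\}$, and denote the reflection in $\gamma$ by $s_\gamma$.

### 2.1 Models with $N=5,6$

**Theorem.** *Let $N=5$ or $6$. There is a contragredient Lie superalgebra $\mathfrak g$ with symmetric Cartan matrix, whose Cartan subalgebra is spanned by $L$ and one further time-like vector. Grade $\mathfrak g$ by $L$ by forgetting the extra direction. Then:*

1. *Each $\mathfrak g_\gamma$ with $\gamma\ne0$ is finite-dimensional, of superdimension $c(\gamma)$. The $L$-graded denominator identity of $\mathfrak g$ is*
$$
\Delta=\sum_{w\in W}\det(w)\,w\!\left[\frac1{e^{\varrho}-e^{-\varrho}}+(1-s_\delta)\big(e^{-\varrho}(\Sigma-1)\big)\right],\tag{2.3}
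$$
*where $\Sigma$ is the Borcherds correction (4.2).*
2. *For space-like $\gamma$, the space $\mathfrak g_\gamma$ is one-dimensional and even if $\gamma\in\mathcal R$, one-dimensional and odd if $\gamma\in\mathcal O$, and zero otherwise.*
3. *The $\mathfrak{sl}_2$ of every wall acts locally finitely on $\mathfrak g$. Every element of $W$, and of the extended S-duality group, lifts to an automorphism of $\mathfrak g$.*

*Moreover, no BKM superalgebra whose Cartan matrix is a Gram matrix of vectors in $L$ has a positive power of $\Delta$ as its superdenominator.*

The graded multiplicities $c(\gamma)$ are given in closed form by (A.2).

### 2.2 Models with $N=7,8$

In these models $c(\delta)=-\frac12$ (see §A.1), so $\Delta$ cannot be the superdenominator of any Lie superalgebra. For $N=7$ this non-integrality was noted in [6]. The theorem therefore supplies the algebra in all remaining cases with $N\le8$ in which one can exist for $\Delta$.

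From now on $N=5$ or $6$.

## 3. Walls of Marginal Stability and the Weyl Group

The chamber of $W$ is described in [8, 9]. We derive it here because we also need to locate the planes orthogonal to $\mathcal O$.

### 3.1 Two Kinds of Mirrors

Put $r=10$ for $N=5$ and $r=6$ for $N=6$. Then $\delta^2=4/r$, and
$$
j(\gamma):=\frac{(\gamma,\delta)}{\delta^2}=\begin{cases}5\ell-2(n+m),&N=5,\\ 3\ell-(n+m),&N=6,\end{cases}\tag{3.1}
$$
is an integer on $L$.

Let $\mathcal G$ be the group of isometries of $L$ that preserve the future cone and the function $\gcd(n,m,N)$. It preserves $\mathcal R$ and $\mathcal O$. It contains $W$, which fixes $(n,m)$ modulo $N$. It also contains the extended S-duality group, whose element $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ sends $(n,m)$ to $(a^2n,d^2m)$ modulo $N$.

By (3.1), $s_\delta$ sends $(n,m)$ to $(-m,-n)$ modulo the odd prime dividing $N$, and fixes it modulo $2$. So $s_\delta\in\mathcal G$. Finally, $\mathcal G$ contains the two reflections
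$$
\sigma_1(n,\ell,m)=(m,\ell,n),\qquad \sigma_2(n,\ell,m)=(n+N(m-\ell),\,2m-\ell,\,m),
$$
both of which fix $\delta$.

We call the geodesic $\gamma^\perp$ in the hyperbolic plane an *even mirror* if $\gamma\in\mathcal R$, and an *odd mirror* if $\gamma\in\mathcal O$. Every vector in $\mathcal R\cup\mathcal O$ has odd $\ell$. Hence
$$
(\alpha,\gamma)\equiv2\ell\pmod 4\qquad\text{for }\alpha\in\mathcal R,\ \gamma=(n,\ell,m)\in L.\tag{3.2}
$$
In particular $|(\alpha,\gamma)|\ge2$ for $\gamma\in\mathcal R\cup\mathcal O$. It follows that two even mirrors never cross. Since $4>2\delta^2$, an even and an odd mirror do not meet even at infinity.

### 3.2 The Fundamental Chamber

The reflections $\sigma_1,\sigma_2$ have normal vectors $(1,0,-1)$ and $(N,2,0)$, of norms $8/N$ and $8$ and inner product $4$. Since $16>64/N$, the product $T=\sigma_2\sigma_1$ is a translation along the geodesic $\delta^\perp$. For $k\in\mathbb Z$ define
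$$
\alpha_k=T^k(0,-1,0),\qquad \eta_k=s_\delta\alpha_k=\alpha_k+r\delta .
$$
These lie in $\mathcal R$ and satisfy $(\alpha_k,\delta)=-2$ and $(\eta_k,\delta)=2$. Put
$$
\mathcal C=\{x:\ (x,\delta)\le0,\ (x,\alpha_k)\le0\ \text{for all }k\},\qquad \mathcal W=\mathcal C\cup s_\delta\mathcal C .
$$
Since $(x,\eta_k)=(x,\alpha_k)+4j(x)$, the set $\mathcal W$ is cut out by the conditions $(x,\alpha_k)\le0$ and $(x,\eta_k)\le0$.

**Lemma 1.** *The cone $\mathcal C$ lies in the closed future cone, and no mirror meets its interior. The cone $\mathcal W$ is a fundamental chamber for $W$, which is generated by the $s_{\alpha_k},s_{\eta_k}$ with no relations other than $s^2=1$. Each vector of $\mathcal R$ is uniquely of the form $w\alpha_k$ or $w\eta_k$, and each vector of $\mathcal O$ is uniquely of the form $\pm w\delta$.*

*Proof.* We have $\alpha_1=(N,1,0)$ and $(\alpha_0,\alpha_1)=-2$. So $\alpha_k^\perp$ and $\alpha_{k+1}^\perp$ share the ideal point $T^k(1,0,0)$. These points run monotonically from one end of $\delta^\perp$ to the other.

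In the Klein disk, the chords $\alpha_k^\perp$ and $\delta^\perp$ therefore form the whole boundary of an inscribed convex polygon. The polygon is the intersection of the corresponding half-planes, and $\mathcal C$ is the cone over it.

Suppose an even mirror $\alpha^\perp$ meets the interior of $\mathcal C$. By §3.1 it joins two non-consecutive vertices $T^k(1,0,0)$. It then separates some $\alpha_k^\perp$ from $\delta^\perp$, so it is strictly closer to $\delta^\perp$. This means $|(\alpha,\delta)|<2$, contradicting (3.2).

An odd mirror meeting $\mathcal W$ stays away from its sides and their endpoints. Its endpoints must then be those of $\delta^\perp$, so it is $\delta^\perp$.

Thus $\mathcal W$ is a chamber of the even mirrors, and it contains exactly one odd mirror. A discrete reflection group acts simply transitively on its chambers, and its relations other than $s^2=1$ come from crossing mirrors. The remaining claims follow. ∎

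The future time-like vector $Y=(N,4,N)$ lies on $\delta^\perp$, and $(N,0,N)$ lies on $\alpha_0^\perp$. So $X=(N,1,N)$ is interior to $\mathcal C$. We define the *height*
$$
h(\gamma)=-\tfrac12(\gamma,X)=2(n+m)-\ell .
$$
Only finitely many vectors of $L$ have norm at most $2$ and $|h|$ below a given bound.

## 4. The Exact Partition Function as a Weyl Sum

### 4.1 The Product

The following properties of the exponents are proved in the appendix. Put
$$
\kappa=\begin{cases}2,&N=5,\\1,&N=6,\end{cases}\qquad \omega(n,m)=\prod_{p\mid N}(\mathbf 1_{p\mid n}+\mathbf 1_{p\mid m}),
$$
where $p$ runs over primes.

**Lemma 2.**

(a) *The function $c$ is integer-valued, even and $\mathcal G$-invariant.*

(b) *On space-like vectors, $c=1$ on $\mathcal R$, $c=-1$ on $\mathcal O$, and $c=0$ elsewhere.*

(c) *$c(k,0,0)=\kappa\,\omega(k,0)-2\cdot\mathbf 1_{N\mid k}$.*

(d) *If $\gamma\notin\mathbb Z\delta$, then $\sum_{k\in\mathbb Z}c(\gamma+k\delta)=0$.*

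For example, the nonzero values of $c$ on the line $(1,0,0)+\mathbb Z\delta$ are $2,-3,2,-3,2$ for $N=5$, and $1,-2,1$ for $N=6$.

On the support of $c$ we have $nm\ge0$ and $\ell^2\le1+4nm/N$. There the condition $\gamma>0$ is equivalent to $h(\gamma)>0$. So (2.1) is the expansion attached to $\mathcal C$. We treat it as a formal series, with finitely many terms below each height.

By Lemmas 1 and 2, $s_{\alpha_k}$ permutes the factors of (2.1) other than that of $\alpha_k$, and $s_\delta$ permutes those other than that of $\delta$. Since $s_{\alpha_k}\varrho=\varrho+\alpha_k$, we get $s_{\alpha_k}\Delta=-\Delta$.

### 4.2 The Sum

Let
$$
S=\sum_{w\in W}\frac{\det(w)}{e^{w\varrho}-e^{-w\varrho}},
$$
where each term is expanded in powers of $e^{-\zeta/2}$, with $\zeta$ the positive one of $\pm w\delta$. The same expansion is meant in (2.3). Let
$$
\mathcal A=\{a\in L\cap\mathcal C:\ j(a)<0\},\qquad \Sigma=1+\sum_{a\in\mathcal A}C(a)e^{-a},
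$$
where the integer $C(a)$ is the coefficient of $e^{-\varrho-a}$ in $\Delta$.

**Proposition 3.** *With this $\Sigma$, equation (2.3) holds as an identity of formal series.*

*Proof.* Let $U$ be the product in (2.1) without the prefactor and without the factor of $\delta$. Let $t$ run over $\frac12+\mathbb Z$, and put $\Theta=\sum_te^{-t\delta}$. Then
$$
\Delta=U\sum_{t>0}e^{-t\delta},\qquad \Delta+s_\delta\Delta=U\Theta .
$$
The factors of $U$ are exactly those with $(\gamma,Y)<0$, because $Y$ lies on no mirror other than $\delta^\perp$. So they fill complete lines $\gamma+\mathbb Z\delta$, and only finitely many have $|(\gamma,Y)|$ below a given bound. Hence $U\Theta$ is well defined, and it depends only on the value of $U$ at $e^{\delta}=1$. By Lemma 2(d) that value is $1$. Therefore
$$
\Delta+s_\delta\Delta=\Theta .\tag{4.1}
$$

The series $S$ also changes sign under each $s_{\alpha_k}$. Moreover, $S$ and $-s_\delta S$ differ only in the direction in which the term $w=1$ is expanded, so $S+s_\delta S=\Theta$. It follows that $E=\Delta-S$ changes sign under every $s_{\alpha_k}$ and under $s_\delta$.

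Take an orbit of $W\rtimes\langle s_\delta\rangle$ in the support of $E$, and an exponent $\beta\in\varrho+L$ of least height in it. Then $\beta\in\mathcal C$. Since $(\beta,\alpha_k)$ is odd and $j(\beta)\in\frac12+\mathbb Z$, we have $(\beta,\alpha_k)\le-1$ and $j(\beta)\le-\frac12$. These inequalities say precisely that $\beta\in\varrho+\mathcal A$.

Such vectors are interior to $\mathcal C$. They are therefore time-like, do not occur in $S$, and represent distinct free orbits. Summing over these orbits gives (2.3). ∎

The null vectors in $\mathcal A$ are the positive multiples of the vertices $v=T^i(1,0,0)$. Apply the Jacobi triple product to the factors of (2.1) with $m=0$, and use Lemma 2(c) and $T\Delta=\Delta$. This gives
$$
\Sigma=1-\sum_{a\in\mathcal A,\ a^2<0}M(a)e^{-a}+\sum_v\Big(\prod_{k\ge1}(1-e^{-kv})^{M(kv)}-1\Big),\tag{4.2}
$$
where
$$
M(a)=-C(a)\quad(a^2<0),\qquad M(kv)=\kappa\,\omega(k,0)-3\cdot\mathbf 1_{N\mid k}\in\{1,2\}.
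$$
Each $M(a)$ is computed from finitely many factors of (2.1). For instance, $M(1,0,1)=3-\kappa^2$.

## 5. The Algebra

### 5.1 The Weyl Vector as an Odd Root

We first prove the last assertion of the theorem. In a BKM superalgebra [15], distinct simple roots have non-positive inner product. If $\beta$ is a simple root of positive norm, then $2(\beta,\beta')/\beta^2$ is an integer for every simple root $\beta'$, and it is even when $\beta$ is odd.

A positive root of positive norm has positive inner product with some simple root, which must then be real. Reflecting repeatedly shows that it is a Weyl image of a multiple of a real simple root. So an odd root $\mu$ of positive norm has two properties: $2\mu$ is an even root, and $2(\mu,\mu')/\mu^2$ is even for every root $\mu'$.

Now suppose the graded multiplicities are a positive multiple of $c$. Since $c(\delta)<0$, there is an odd root $\mu$ over $\delta$, and hence an even root over $2\delta$. Since $c(2\delta)=0$, there is also an odd root $\mu'$ over $2\delta$. But $2(\mu',\mu)/\mu'^2=1$, which is a contradiction. ∎

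In particular, the proposal of [8] cannot hold literally. To see what is needed, let $e,f$ be odd vectors for opposite roots with $[e,e]=0$. Then
$$
0=[f,[e,e]]=2[[f,e],e],
$$
so the root of $e$ vanishes on $[e,f]$. In the presence of a nondegenerate invariant form, this says that the root is null. We therefore adjoin to $L$ an orthogonal vector $\epsilon$ with $\epsilon^2=-\delta^2$, and set
$$
\theta=\delta+\epsilon,\qquad \theta^2=0,\qquad \mathfrak h=\mathbb C\otimes(L\oplus\mathbb Z\epsilon).
$$

### 5.2 Generators and Space-like Roots

Form a family $(a_i)_{i\in I}$ of vectors with parities as follows.

- Each $\alpha_k$ occurs once and is even. We call these members *real*.
- Each $a\in\mathcal A$ occurs $|M(a)|$ times. It is even if $M(a)>0$ and odd if $M(a)<0$. We call these members *imaginary*.

Put $b_i=s_\delta a_i$, with the parity of $a_i$, and call it real or imaginary accordingly. Write $d(\gamma)=|(\gamma,\delta)|$. By (3.1),
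$$
(b_i,\delta)=-(a_i,\delta)=d(a_i)\ge\delta^2 .\tag{5.1}
$$
We also have $(a_i,Y)=(b_i,Y)<0$. Computing norms then gives
$$
\alpha_k+\delta\ \text{ and }\ a+u\delta\quad(a\in\mathcal A,\ 0<u\le1)\quad\text{are future time-like.}\tag{5.2}
$$

Declare $\theta$ odd, and take as simple roots the family
$$
\Pi=\{a_i\}\cup\{\theta\}\cup\{b_i-\theta\}.
$$
Consider the Lie superalgebra generated by the abelian algebra $\mathfrak h$ and by elements $e_\beta,f_\beta$ for $\beta\in\Pi$, having the parity of $\beta$, subject to
$$
[x,e_\beta]=(x,\beta)e_\beta,\qquad[x,f_\beta]=-(x,\beta)f_\beta,\qquad[e_\beta,f_{\beta'}]=\mathbf 1_{\beta=\beta'}\,\beta\qquad(x\in\mathfrak h).
$$
Repeated members of $\Pi$ count as distinct. This algebra is graded by the free abelian group $Q$ on symbols $\hat a_i,\hat b_i,\hat\theta$. We define $\mathfrak g$ to be its quotient by the largest $Q$-graded ideal meeting $\mathfrak h$ trivially. The Cartan matrix is not of BKM type, since $(\theta,b_i-\theta)>0$.

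We regard roots as elements of $Q$, with the bilinear form pulled back from $\mathfrak h$. A bar denotes the map $Q\to L$ sending $\hat a_i,\hat b_i,\hat\theta$ to $a_i,b_i,\delta$. Since $b_i-\delta=a_i+(2|j(a_i)|-1)\delta$, every simple root projects to a vector of positive height, and only finitely many lie below a given height. So each $\mathfrak g_\gamma$ is finite-dimensional.

We use four standard facts about contragredient superalgebras [12, 16, 17]. They hold for infinite families, because each degree in $Q$ involves only finitely many generators.

- **(F1)** If $(\beta,\beta')=0$ for simple roots $\beta,\beta'$, possibly equal, then $[e_\beta,e_{\beta'}]=0$.
- **(F2)** Let $\alpha$ be an even simple root of norm $2$ whose inner products with the other simple roots are non-positive integers. Then its $\mathfrak{sl}_2$ acts locally finitely. The reflection $s_\alpha$ lifts to an automorphism and permutes the positive roots other than $\alpha$.
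- **(F3)** Let $\theta$ be an odd null simple root. Replace $\theta$ by $-\theta$, and each simple $\beta$ with $(\beta,\theta)\ne0$ by $\beta+\theta$. This *odd reflection* gives another presentation of the same algebra. The only positive root that changes sign is $\theta$.
- **(F4)** Let $\operatorname{mult}$ denote superdimension. If $e^{-\mu}$ occurs in $\prod_{\mu'>0}(1-e^{-\mu'})^{\operatorname{mult}\mu'}$, and $\mu=\sum_p\beta_p$ with each $\beta_p$ simple, then $\mu^2=\sum_p\beta_p^2$.

The last fact holds because the supercharacter of the trivial module is a combination of supercharacters of Verma modules on which the Casimir operator vanishes.

By (5.1), the odd reflection turns $\Pi$ into
$$
\Pi'=\{a_i+\theta\}\cup\{-\theta\}\cup\{b_i\}.
$$
The isometry of $\mathfrak h$ that acts as $s_\delta$ on $L$ and negates $\epsilon$ maps $\Pi$ to $\Pi'$ and preserves parities. It therefore lifts to an automorphism $\iota$ of $\mathfrak g$. On $Q$ it exchanges $\hat a_i$ with $\hat b_i$ and negates $\hat\theta$.

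Let $\nu$ denote a sum, with repetitions allowed, of $A$ symbols $\hat a_i$ and $B$ symbols $\hat b_i$. A positive root other than $\hat\theta$ is positive for both $\Pi$ and $\Pi'$. It therefore has the form
$$
\nu+k\hat\theta,\qquad \nu\ne0,\qquad -B\le k\le A.\tag{5.3}
$$

*Proof of part 3.* The root $\alpha_k$ has non-positive integer inner product with the other $a_i$ and with $\theta$. The same holds for the remaining simple roots, since
$$
(\alpha_k,b_i-\theta)=(\alpha_k,a_i)-4|j(a_i)|+2\le0 .
$$
So (F2) applies to $\alpha_k$. Conjugating by $\iota$, it applies to $\eta_k$ as a member of $\Pi'$. By Lemma 1, these reflections define an action of $W$ on $Q$, and every wall has a locally finite $\mathfrak{sl}_2$.

Any element of $\mathcal G$ is the product of an element of $W\rtimes\langle s_\delta\rangle$ and a symmetry of $\mathcal C$. The former lifts by what we have just shown. The latter fixes $\delta$ and $\Delta$, so it lifts by permuting the generators. ∎

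*Proof of part 2.* Let $\mu$ be a root of the form (5.3) with $\bar\mu$ space-like. Then $\bar\mu\notin\mathcal W$, so $\mu$ has positive inner product with some $\hat\alpha_k$ or $\hat\eta_k$. Unless $\mu$ is that root, reflecting in it gives a root with smaller $A+B$ that is positive for $\Pi$ or $\Pi'$.

By induction, $\mu$ is a $W$-image of $\hat\alpha_k$, $\hat\eta_k$ or $\pm\hat\theta$. These root spaces are one-dimensional. By Lemma 1, the $W$-images project bijectively onto $\mathcal R\cup\mathcal O$. ∎

### 5.3 The Denominator Formula

It remains to prove part 1. The $Q$-graded superdenominator is
$$
R=e^{-\hat\theta/2}\prod_{\mu>0}(1-e^{-\mu})^{\operatorname{mult}\mu}.
$$
By (F2) it changes sign under each $s_{\alpha_k}$. Its terms $e^{-\xi}$ have
$$
\xi=\nu+t\hat\theta,\qquad t\in\tfrac12+\mathbb Z,\qquad t\ge\tfrac12-B.
$$

Apply (F4) to $\xi-\frac12\hat\theta$, using $(b_i-\theta)^2=b_i^2-2d(b_i)$. It says that $f(\xi)=0$, where
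$$
\begin{aligned}
f(\xi)&=\bar\nu^2+2t(\bar\nu,\delta)+\sum_\gamma\big(d(\gamma)-\gamma^2\big)\\
&=\bar\xi^{\,2}-t^2\delta^2+\sum_\gamma\big(d(\gamma)-\gamma^2\big).
\end{aligned}\tag{5.4}
$$
Here $\gamma$ runs over the $A+B$ summands of $\bar\nu$. Real summands contribute zero to $\sum_\gamma$.

**Step 1: the residue at the odd root is $1$.** Write $R=\hat U\sum_{t>0}e^{-t\hat\theta}$, where $\hat U$ is the product over the roots (5.3). Then $\iota\hat U=\hat U$. By (5.3), the part of $\hat U$ with a given $\nu$ is $e^{-\nu}$ times a Laurent polynomial in $e^{-\hat\theta}$. We claim that this polynomial vanishes at $e^{-\hat\theta}=1$ whenever $\nu\ne0$.

If it does not, then $\nu+t\hat\theta$ occurs in $R$ for all large $t$, and (5.4) forces $(\bar\nu,\delta)=0$. By (5.1), $\bar\nu$ then has at least two summands. It equals the sum of their projections to $\delta^\perp$. These projections have norm $\gamma^2-d(\gamma)^2/\delta^2<0$ and are future-pointing, so their mutual inner products are negative. Hence
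$$
f(\xi)<\sum_\gamma d(\gamma)\Big(1-\frac{d(\gamma)}{\delta^2}\Big)\le0,
$$
which is a contradiction. This proves the claim, and so
$$
R+\iota R=\sum_{t\in\frac12+\mathbb Z}e^{-t\hat\theta}.\tag{5.5}
$$
In particular, a term of $R$ with $\nu\neq0$ also occurs in $\iota R$. It therefore satisfies
$$
\tfrac12-B\le t\le A-\tfrac12 .\tag{5.6}
$$

**Step 2: reduction to the fundamental chamber.** Define $\hat S$ like $S$, with $\hat\theta/2$ in place of $\varrho$. It changes sign under each $s_{\alpha_k}$ and also satisfies (5.5). Hence $\hat E=R-\hat S$ changes sign under $\iota$ and under each $s_{\alpha_k}$, and therefore under each $s_{\eta_k}=\iota s_{\alpha_k}\iota$.

In each $W$-orbit in the support of $\hat E$, take an exponent $\xi$ with least $A+B$. Then $\bar\xi\in\mathcal W\cap(\varrho+L)$. We call exponents with this property *dominant*.

As in §4.2, a dominant $\xi$ has $\bar\xi$ future time-like, with negative inner product with all $\alpha_k$ and $\eta_k$. So it does not occur in $\hat S$, its orbit is free, and it is the only dominant member of that orbit. Thus $\hat E$ is the alternating $W$-sum of the dominant terms of $R$.

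**Step 3: the dominant exponents.** Let $\xi$ be a dominant exponent occurring in $R$. Applying $\iota$ if necessary, assume $t\ge\frac12$. We claim that $t=\frac12$ and that $\nu$ is a sum of pairwise orthogonal imaginary $\hat a_i$.

If all summands of $\nu$ are real, then $f(\xi)=\bar\xi^{\,2}-t^2\delta^2<0$, which is impossible. So the sum $\nu'$ of the imaginary summands is nonzero. Let $A',B'$ be its counts, and put
$$
t'=\min\big(t,\,A'-\tfrac12\big),\qquad \xi'=\nu'+t'\hat\theta .
$$
Then $|t'|\le t$, and $0\le t-t'\le A-A'$ by (5.6).

We first compare $f(\xi)$ with $f(\xi')$. Write $x=\bar\xi$ and $x'=\bar\xi'$. The vector $x'$ is future time-like. Indeed, if $A'\ge1$ we distribute $t'\delta$ equally among the summands $a_i$ and use (5.2). If $A'=0$, then $t'=-\frac12$ and we use the image of (5.2) under $s_\delta$.

The difference $x-x'$ is a sum of vectors $\alpha_k$, $\alpha_k+\delta$ and $\eta_k$, one for each real summand of $\nu$. Each of these has negative inner product with $x$. By the reverse Cauchy-Schwarz inequality,
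$$
x^2\le(x,x')\le-\sqrt{x^2\,x'^2},
$$
so $x^2\le x'^2$. The second line of (5.4) now gives
$$
f(\xi)\le f(\xi'),\quad\text{strictly if $\nu$ has a real summand.}\tag{5.7}
$$

Next we bound $f(\xi')$. Let $a$ and $b$ run over the summands of $\bar\nu'$ of the two kinds. The first line of (5.4) gives
$$
f(\xi')=2\sum_{\text{pairs}}(\gamma,\gamma')-(2t'-1)\sum_ad(a)+(2t'+1)\sum_b(\delta,b).
$$
Since $2t'+1\le2A'$, it follows that
$$
f(\xi')\le2\sum_{\text{pairs}}(a,a')+2\sum_{\text{pairs}}(b,b')+2\sum_{a,b}(a+\delta,b)-(2t'-1)\sum_ad(a).\tag{5.8}
$$
Every term on the right is non-positive, and the terms $(a+\delta,b)$ are strictly negative by (5.2).

As $f(\xi)=0$, both (5.7) and (5.8) must be equalities, with all terms zero. So $\nu$ has no real summand and $\xi=\xi'$. By (5.6) we have $A\ge1$. The vanishing of the terms of (5.8) then gives $B=0$, $t=\frac12$ and pairwise orthogonality, as claimed.

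**Step 4: the coefficients.** Let $\nu\ne0$ be any sum of pairwise orthogonal imaginary $\hat a_i$. Then $\bar\nu\in\mathcal A$, so $\nu+\frac12\hat\theta$ is dominant. Its coefficient in $R$ involves only roots in the span of the $\hat a_i$ that occur in $\nu$.

If $\nu=\hat a_i$, the coefficient is $-1$ for even $a_i$ and $+1$ for odd $a_i$. If $\nu$ has several summands, they are null and lie on one ray. Their generators are even because $M(kv)>0$, and they commute by (F1). The coefficient is then that of $e^{-\nu}$ in $\prod_i(1-e^{-\hat a_i})$, with the product taken over the members on that ray.

Let $\hat\Sigma-1$ be the sum of these terms $e^{-\nu}$ with their coefficients. We have proved the denominator identity
$$
R=\hat S+\sum_{w\in W}\det(w)\,w\,(1-\iota)\big(e^{-\hat\theta/2}(\hat\Sigma-1)\big).\tag{5.9}
$$

Under $Q\to L$, the series $\hat S$ becomes $S$, the map $\iota$ becomes $s_\delta$, and $\hat\Sigma$ becomes (4.2). By Proposition 3, $R$ becomes $\Delta$. Comparing the two products by induction on height gives $\operatorname{sdim}\mathfrak g_\gamma=c(\gamma)$ for $h(\gamma)>0$. Both sides are even in $\gamma$, and both vanish for nonzero $\gamma$ of height zero. This completes the proof of the theorem. ∎

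### 5.4 The Dyon Spectrum as a Module

Let $\mathfrak M$ be the Verma module of $\mathfrak g$ with highest weight $\theta/2$. Its $L$-graded supercharacter is
$$
\operatorname{sch}\mathfrak M=\frac1\Delta=\frac{e^{\varrho}-e^{-\varrho}}{U}.
$$
The contour prescription of [5, 6] expands $1/\Delta^2$ in the chamber containing the central charge vector $\mathcal Z$. The square of the series above is invariant under $s_\delta$, so it is the correct expansion in both halves of $\mathcal W$.

Hence, for $\mathcal Z$ in the interior of $w\mathcal W$, the index of a dyon with invariants $\Lambda=(n,\ell,m)$ is
$$
D(\Lambda)=(-1)^{\ell+1}\operatorname{sdim}\,(\mathfrak M\otimes\mathfrak M)_{-w^{-1}\Lambda}.
$$
Crossing an even mirror changes $w$ and produces the usual wall-crossing. Crossing an odd mirror is an odd reflection. It changes the simple roots and the sign of the Weyl vector, but leaves the index unchanged. This explains the two signs found in [9]: the two families of walls of one physical chamber are simple roots for two different bases of the same algebra.

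## 6. Discussion

The relation between dyon counting, wall-crossing and denominator formulas extends to $N=5,6$ once isotropic odd roots are allowed. These values of $N$ are singled out by the integrality (3.1), which makes $s_\delta$ a symmetry of the charge lattice and gives the bound (5.1).

Some questions remain. As for $N\le4$, the algebra is defined by generators and relations, and we have not derived its bracket from string theory. The extra Cartan direction refines the dyon index by one more integer charge. We know neither its physical meaning nor whether the refinement is modular. For $N=7,8$ we have excluded $\Delta$, but not the possibility that $\Delta^2$ is the denominator of an algebra of a similar type.

## Appendix A. Root Multiplicities from Twisted Elliptic Genera

### A.1 A Closed Formula

Let $\phi_{-2,1}=y-2+y^{-1}+O(q)$ and $\phi_{0,1}=y+10+y^{-1}+O(q)$ be the standard weak Jacobi forms. Put
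$$
P(z)=\frac{\wp(\tau,z)}{(2\pi i)^2}=\frac{E_2}{12}+\sum_{k\in\mathbb Z}\frac{q^ky}{(1-q^ky)^2},
$$
so that $\phi_{0,1}=12P(z)\phi_{-2,1}$. At lattice points we set $P=0$.

A fixed point with tangent eigenvalues $e^{\pm2\pi iv}$ contributes $\phi_{-2,1}(P(z)-P(v))$ to the twined genus. Symplectic automorphisms of orders $2,3,5,6$ have $8,6,4,2$ fixed points, and for order $5$ there are two of each type [18]. Together with $Z_{0,0}=2\phi_{0,1}$ and modular covariance, this gives
$$
\tfrac12Z_{n,s}=\phi_{-2,1}\sum_{t\mid\gcd(n,s,N)}t\sum_{u\in(\mathbb Z/N)^\times/\pm1}\Big[P(z)-P\Big(u\,\frac{n\tau+s}N\Big)\Big].\tag{A.1}
$$

We claim that
$$
\chi^{(n,m)}=\kappa\,\omega(n,m)\,\psi+\phi_{-2,1}\Big(\mathbf 1_{N\mid n,\,N\mid m}-\sum_{k>0,\ k\equiv nm\ (N)}\sigma^{(n,m)}(k)\,q^{k/N}\Big).\tag{A.2}
$$
Here $\psi=\phi_{-2,1}\big(P(z)-E_2/12\big)$. To define the last coefficient, write $k=k'\prod_{p\mid N}k_p$, with $k_p$ a power of $p$ and $k'$ prime to $N$. Then
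$$
\sigma^{(n,m)}(k)=\Big(\sum_{b\mid k'}b\Big)\prod_{p\mid N}\begin{cases}2k_p-p-1&\text{if }p\mid n\text{ and }p\mid m,\\ k_p&\text{otherwise.}\end{cases}
$$

To prove this, expand $P$ in geometric series. With $\bar B_2$ the periodic Bernoulli polynomial, one finds
$$
\frac1d\sum_{s\bmod d}e^{-2\pi ism/d}P\Big(\frac{n\tau+s}d\Big)=\mathbf 1_{d\mid m}\frac{E_2}{12}-\mathbf 1_{d\mid n}\frac d2\bar B_2\Big(\frac md\Big)+\sum_\pm\sum_{\substack{a,b>0\\(a,b)\equiv\pm(n,m)\ (d)}}b\,q^{ab/d}.
$$
Insert (A.1) into (2.2), and apply this formula with $d=N/t$ to the pair $(un/t,\,u^{-1}m)$.

The terms in $P(z)$ and $E_2$ give $\kappa\,\omega\,\psi$. The Bernoulli terms add up to $\mathbf 1_{N\mid n,\,N\mid m}$, as one checks from the values
$$
\bar B_2=\tfrac16,\ \tfrac1{150},\ -\tfrac{11}{150},\ \tfrac1{36},\ -\tfrac1{18},\ -\tfrac1{12}\qquad\text{at}\qquad 0,\ \tfrac15,\ \tfrac25,\ \tfrac16,\ \tfrac13,\ \tfrac12 .
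$$
In the remaining sum, the Chinese remainder theorem shows that the coefficient of $q^{k/N}$ is $\sum_{ab=k}b\prod_{p\mid N}w_p$, where
$$
w_p=\sum_{u\in\mathbb F_p^\times}\mathbf 1_{a\equiv un}\big(\mathbf 1_{b\equiv u^{-1}m}+\mathbf 1_{p\mid n}\big).
$$
This vanishes unless $k\equiv nm\pmod p$. When $k\equiv nm$, it equals
$$
w_p=\begin{cases}\mathbf 1_{p\nmid a},&p\nmid n,\\ \mathbf 1_{p\mid a}(\mathbf 1_{p\nmid b}+p-1),&p\mid n,\ p\nmid m,\\ \mathbf 1_{p\mid a}(p-1)(\mathbf 1_{p\mid b}+1),&p\mid n,\ p\mid m.\end{cases}
$$
Summing over the power of $p$ in $b$ gives $k_p$, $k_p$ and $2k_p-p-1$ respectively. This proves (A.2).

*Proof of Lemma 2(a)–(c).* Both $\phi_{-2,1}$ and $\psi=1+O(q)$ have integer coefficients. Their coefficients at $q^ky^\ell$ depend only on $4k-\ell^2$. They vanish for $4k-\ell^2<-1$, and at $4k-\ell^2=-1$ they equal $1$ and $0$ respectively.

The norm $\gamma^2$ determines $nm$ modulo $N$. So by (A.2), $c(\gamma)$ is an integer that depends only on $\gamma^2$ and $\gcd(n,m,N)$. This is (a).

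Negative discriminants arise in (A.2) only from the terms $\phi_{-2,1}$ and $-q^{1/N}\phi_{-2,1}$. These give the values on $\mathcal R$ and $\mathcal O$ stated in (b). The constant term of (A.2) gives (c). ∎

For any $N\ge3$, the same expansion shows that $-2c(\delta)$ is the number of fixed points of $g$ with eigenvalues $e^{\pm2\pi i/N}$. For $N=7,8$ there is one fixed point of each type, which gives the value quoted in §2.2.

### A.2 The Sum Rule

We prove Lemma 2(d) by contracting with a theta series. This is the operation used in [14] to compute quasi-pullbacks of Borcherds products.

Let $K\subset L$ be the sublattice with $N\mid n$, $N\mid m$ and $\ell$ even. It is the radical of the pairing $(\gamma,\gamma')/4$ modulo $\mathbb Z$. Define functions $F_\gamma$ for $\gamma\in L/K$ by the theta decomposition
$$
\chi^{(n,m)}=\sum_{\ell\in\mathbb Z}F_{(n,\ell,m)}(\tau)\,q^{\ell^2/4}y^\ell .
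$$
The powers of $q$ in $F_\gamma$ lie in $-\gamma^2/8+\mathbb Z$, and $c(\gamma)$ is the coefficient of $q^{-\gamma^2/8}$.

By (A.1), we have $Z_{n,s}(-1/\tau,z/\tau)=e^{2\pi iz^2/\tau}Z_{s,-n}(\tau,z)$. Therefore
$$
F_\gamma(-1/\tau)=\sqrt{\frac{i}{2N^2\tau}}\sum_{\gamma'\in L/K}e^{2\pi i(\gamma,\gamma')/4}F_{\gamma'}(\tau).
$$

By (3.1) there are orthogonal decompositions $L=L_0\oplus\mathbb Z\delta$ and $K=K_0\oplus r\mathbb Z\delta$. For $\lambda\in L_0/K_0$ put
$$
G_\lambda(\tau)=\sum_{k\in\mathbb Z}F_{\lambda+k\delta}(\tau)\,q^{k^2/2r}.
$$
Then $G_\lambda(\tau+1)=e^{-2\pi i\lambda^2/8}G_\lambda(\tau)$, and Poisson summation in $k$ gives
$$
G_\lambda(-1/\tau)=\sqrt{\frac r{2N^2}}\sum_{\lambda'\in L_0/K_0}e^{2\pi i(\lambda,\lambda')/4}G_{\lambda'}(\tau).
$$
So $(G_\lambda)$ has weight zero for a Weil representation, which has finite image.

No $G_\lambda$ contains a negative power of $q$. Indeed, by (A.2) the function $F_{\lambda+k\delta}$ has a negative power in only two cases.

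- The vector $\lambda+k\delta$ is congruent to $\alpha_0$ modulo $K$, and the power is $-\frac14$. Then $k\equiv r/2\pmod r$, so $k^2/2r\ge r/8>\frac14$.
- The vector $\lambda+k\delta$ has $\ell$ odd and $nm\equiv1\pmod N$, and the power is $-1/2r$. Then $k$ is odd by (3.1), so $k^2/2r\ge1/2r$.

Each $G_\lambda$ is thus a holomorphic function on a compact modular curve, and so it is constant.

Finally, the sum $\sum_kc(\lambda+k\delta)$ is the coefficient of $q^{-\lambda^2/8}$ in $G_\lambda$. It therefore vanishes unless $\lambda^2=0$. A null vector in $L_0$ satisfies $n^2-(N-2)nm+m^2=0$. The discriminant of this form is $5$ or $12$, which is not a square, so $\lambda=0$. ∎
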